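\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\ext{\operatorname{ext}}
\def\Tr{\operatorname{Tr}}
\def\pos{\operatorname{pos}}
\def\Cp{\operatorname{cap}}
\def\Prob{\mathbb{P}}
\def\Exp{\mathbb{E}}

\begin{document}

\title[Classes of orientations and special divisors]
{Cut-Eulerian classes of orientations and a disproof of Caporaso's
conjecture on special divisors of trivalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caporaso conjectured that whenever the Brill--Noether number of
$(g,r,d)$ is negative, some 3-regular graph of genus $g$ has no divisor
of degree $d$ and rank at least $r$. We disprove this for all large
$g$. If the degrees of a connected graph of genus $g$ lie between $3$
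and $\Delta$, and $r_0\le r\le g^{1/4}$, then such a divisor exists as
soon as $(r+1)(g-d+r)\le c\,g\log r$, where $c>0$ and $r_0$ depend only
on $\Delta$. Hence only finitely many 3-regular graphs are
Brill--Noether general, and Baker's existence conjecture holds for these
graphs in the stated range of ranks. The proof plays two ways of
finding a divisor class against each other: energy
minimization, and enumeration by the Tutte polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann--Roch theorem of Baker and Norine \cite{BN} attaches a rank
$r(D)$ to each divisor $D$ on a connected graph $G$ of genus
$g=|E|-|V|+1$. Let $W^r_d(G)$ be the set of divisor classes of degree
$d$ and rank at least $r$, and put
\[
\beta(g,r,d)=g-(r+1)(g-d+r).
\]
A general algebraic curve of genus $g$ carries a divisor of degree $d$
and rank at least $r$ exactly when $\beta\ge0$. Baker \cite{Baker}
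proposed both halves of this statement for graphs. His {\em existence
conjecture} says that $W^r_d(G)\neq\emptyset$ for every $G$ when
$\beta\ge0$. It has been verified for complete graphs, cactus graphs,
graphs of genus at most five and some other families; see Manjunath
\cite{Manjunath}, who studies an asymptotic form in degree $g-1$. The
other half asks for {\em Brill--Noether general} graphs, for which
$W^r_d(G)=\emptyset$ whenever $\beta<0$. Cools, Draisma, Payne, and
Robeva \cite{CDPR} found them in every genus. Their graphs are chains of
long cycles, in which nearly all vertices have degree two.

The most degenerate stable curves have 3-regular dual graphs, and
Caporaso \cite[\S6]{Caporaso} conjectured that these graphs suffice.

\medskip
\noindent{\bf Conjecture} (Caporaso). {\em If $g\ge2$ and
$\beta(g,r,d)<0$, then there is a $3$-regular graph $G$ of genus $g$
with $W^r_d(G)=\emptyset$.}
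\medskip

The graph here may depend on $r$ and $d$. A companion conjecture, on
the graphs with the most automorphisms, was refuted by Leake and
Ranganathan \cite{LR}. Jensen \cite{Jensen} gave a 3-connected
3-regular graph that is not Brill--Noether general for any choice of
edge lengths. These results rule out particular graphs. To our
knowledge, the conjecture above has remained open.

We recall Chen's treatment \cite{Chen} of the Tutte
polynomial $T_G$. He splits an orientation into its cyclic and acyclic
parts, attaches a flow polytope to the former and a tension polytope to
the latter, and recovers $T_G$ by summing over the cut-Eulerian classes
of orientations. These classes are also the divisor classes of degree
$g-1$, and a class is effective exactly when its cyclic part is nonempty
\cite{Gioan,Backman}. We use two ways to find a class that stays
effective after many chips are removed. One may {\em choose} a class
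by minimizing an energy. Or, as this enumeration suggests, one may {\em
count} classes with $T_G$, and show that most of them will do. We prove
that the first method can fail only if $G$ has many small cuts, and that
these cuts make the second method succeed.

Graphs are finite and connected, and may have loops and multiple edges.
The main results are as follows.

\begin{theorem}\label{Main}
For each $\Delta\ge3$ there are constants $c>0$ and $r_0$ with the
following property. Let $G$ be a graph of genus $g$ whose degrees all
lie between $3$ and $\Delta$. If $r_0\le r\le g^{1/4}$ and
\begin{equation}\label{Main-Ineq}
(r+1)(g-d+r)\le c\,g\log r,
\end{equation}
then $W^r_d(G)\neq\emptyset$.
\end{theorem}

\begin{theorem}\label{Disproof}
{\rm (a)} There is an integer $r$ such that, for every sufficiently
large $g$ and for $d=g+r-1-\lfloor g/(r+1)\rfloor$, we have
$\beta(g,r,d)<0$ and $W^r_d(G)\neq\emptyset$ for every $3$-regular graph
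$G$ of genus $g$. In particular, Caporaso's conjecture is false.

{\rm (b)} For each $\Delta$, only finitely many graphs with all degrees
between $3$ and $\Delta$ are Brill--Noether general.
\end{theorem}

\begin{cor}\label{Existence}
For each $\Delta$ there is $r_1$ such that Baker's existence conjecture
holds for all graphs with degrees between $3$ and $\Delta$, whenever $r$
or $g-d+r-1$ lies between $r_1$ and $g^{1/4}$.
\end{cor}

Corollary~\ref{Existence} is only a partial result on Baker's
conjecture. It does not cover small ranks, ranks near $\sqrt g$, or
graphs with many vertices of degree two. The constants given by the
proof are very large, and we have not tried to improve them.

\section{Preliminaries}

Until Section~\ref{Sec-Proofs}, $G=(V,E)$ is loopless and has $n$
vertices. For $X\subseteq V$, let $e(X)$ be the number of edges inside
$X$, and $\partial X$ the set of edges with exactly one end in $X$. For
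$y\in\mathbb R^V$ write $y(X)=\sum_{v\in X}y(v)$. A {\em divisor} is an
element $D\in\mathbb Z^V$, and its {\em degree} is $D(V)$. Two divisors
are {\em equivalent} if they differ by the Laplacian of an integer
vector. A divisor is {\em effective} if it is nonnegative, and a class
is effective if it contains such a divisor. We write $h(D)=r(D)+1$; this
is the least degree of an effective divisor $F$ for which the class of
$D-F$ is not effective. Adding an effective divisor does not decrease
$h$. With $K(v)=\deg v-2$, the Riemann--Roch theorem \cite{BN} reads
\begin{equation}\label{RR}
h(D)-h(K-D)=\deg D-g+1.
\end{equation}

For an orientation $\rho$, let $C_\rho$ be the union of its directed
cycles, and put $D_\rho(v)=\operatorname{indeg}_\rho(v)-1$. Orientations
are {\em cut-Eulerian equivalent} if they are related by reversals of
directed cuts and directed cycles. Chen's formula \cite{Chen} is
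\[
T_G(p+1,q+1)=\sum_{[\rho]}
\bar\tau_\rho(G/C_\rho,p)\,\bar\varphi_\rho(G|C_\rho,q),
\]
where the two factors are the Ehrhart polynomials of the closed tension
and flow polytopes. In particular there are $T_G(1,1)$ classes, of which
$T_G(1,0)$ are acyclic; see also \cite{Gioan}. The map
$\rho\mapsto D_\rho$ identifies these classes with the divisor classes
of degree $g-1$, the acyclic ones being the non-effective ones
\cite{Backman}. So a proportion $T_G(1,0)/T_G(1,1)$ of the classes of
degree $g-1$ is non-effective.

We need this count in lower degrees as well. Order $E$ linearly. For a
spanning tree $T$, let $\ext(T)$ be the number of edges outside $T$ that
are least in their fundamental cycle, so that
$T_G(1,y)=\sum_Ty^{\ext(T)}$. From now on $T$ is a uniformly random
spanning tree.

\begin{lemma}[Merino; Baker and Norine]\label{Merino}
The proportion of non-effective classes among the divisor classes of
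degree $g-b$ is $\Prob(\ext(T)<b)$.
\end{lemma}
\begin{proof}
Fix $q\in V$. Each class of degree $g-b$ has a unique $q$-reduced
representative. It consists of a superstable configuration $u$ on
$V-\{q\}$, of some size $|u|$, and the value $g-b-|u|$ at $q$. The class
is effective if and only if this value is nonnegative \cite{BN}. By
Merino's theorem \cite{Merino}, $\sum_uy^{g-|u|}=T_G(1,y)$.
\end{proof}

Let $R_e$ be the effective resistance between the ends of the edge $e$.
We use the following standard facts; see \cite[Chapters 2 and 4]{LP}.
First, $\Prob(e\in T)=R_e\le1$, and conditioning on $e\in T$ amounts to
contracting $e$. Second, in a network with conductances $c_e$ and $N$
vertices, $\sum_ec_eR_e=N-1$ (Foster's identity). Third, effective
resistances do not increase when vertices are identified or edges are
added (Rayleigh's principle). Finally, the edges of $T$ are {\em
negatively associated}: if $\phi_1,\dots,\phi_k$ are nonnegative
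decreasing functions depending on disjoint sets of edges, then
$\Exp\prod\phi_i(T)\le\prod\Exp\phi_i(T)$; see \cite{FM,BBL}.

\section{Flow polytopes and small cuts}

The first lemma chooses a divisor of least energy. Minimizers of this
kind appear in \cite{BHN,BS}, and related bounds for circular flows were
recently obtained by Jafari \cite{Jafari}.

\begin{lemma}\label{Rounding}
Let $y\in\mathbb R^V$ with $y(V)\in\mathbb Z$. There is a divisor $D$ of
degree $y(V)$ such that
\[
|D(X)-y(X)|\le\frac12\sum_{e\in\partial X}R_e
\quad\mbox{for all $X\subseteq V$.}
\]
\end{lemma}
\begin{proof}
Let $Q$ be the Laplacian, and $Q^+$ its inverse on the vectors of sum
zero. Among the divisors of degree $y(V)$, choose $D$ to minimize
$\langle D-y,Q^+(D-y)\rangle$, and put $\pi=Q^+(D-y)$. For an edge
$e=uv$, replacing $D$ by $D\pm(1_u-1_v)$ changes this quantity by
$R_e\pm2(\pi(u)-\pi(v))$. Hence $|\pi(u)-\pi(v)|\le R_e/2$. Now sum the
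identity $D-y=Q\pi$ over $X$.
\end{proof}

\textsc{Remark.} For $y=K/2$ the divisor $D$ equals $D_\rho$ for some
orientation $\rho$, by integrality of flows. The constant function $1/2$
on $(G,\rho)$ is then the sum of the tension given by $\pi$ and a flow
with values between $(1-R_e)/2$ and $(1+R_e)/2$. Thus the lemma selects
a class whose flow polytope has a point with margin $(1-R_e)/2$ in each
coordinate. Below we lower $y$ slightly, to reach degrees less than
$g-1$.

\medskip
The next lemma adapts an argument of Bj\"orner, Lov\'asz, and Shor
\cite{BLS}. For $D=D_\rho$, the left side of \eqref{In-Cut} is the
number of edges entering $X$.

\begin{lemma}\label{Borrow}
If $h(D)<a$, then $V$ can be ordered so that every initial segment $X$
satisfies
\begin{equation}\label{In-Cut}
D(X)-e(X)+|X|\le a-1.
\end{equation}
\end{lemma}
\begin{proof}
Choose an effective $F$ of degree at most $a-1$ such that the class of
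$D-F$ is not effective. Starting from $D-F$, repeatedly let a vertex
with a negative value {\em borrow}, that is, take one chip along each
incident edge. The process never stops. The value at $v$ never exceeds
the larger of its initial value and $\deg v-1$. Since the total is
constant, all values are also bounded below. So each neighbor of a
vertex that borrows infinitely often does so too, and hence every vertex
borrows. Order $V$ by the time of first borrowing.

Let $D'$ be the divisor at a moment when $X$ is the set of vertices that
have borrowed. Chips have crossed each edge of $\partial X$ at least
once, and only into $X$. Therefore
\[
D'(X)\ge D(X)-(a-1)+|\partial X|.
\]
Just after its latest borrowing, a vertex $v\in X$ held at most
$\deg v-1$ chips. For each edge inside $X$, the end whose latest
borrowing came first has since lost a chip along that edge. Therefore
\[
D'(X)\le\sum_{v\in X}(\deg v-1)-e(X)=e(X)+|\partial X|-|X|.
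\]
The two inequalities give \eqref{In-Cut}.
\end{proof}

\begin{prop}\label{Pieces}
Let $a,b,s$ be positive integers with $a\le b$, $s\le n/2$, and
$2bs\le an$. Suppose that every divisor of degree $g-1+a-b$ has $h<a$.
Then there are disjoint ordered sets $S_1,\dots,S_k\subseteq V$, each of
size $s$, with $ks\ge n/2$ and the following property. Put
$W_i=V-(S_1\cup\dots\cup S_{i-1})$. For every initial segment $Y$ of
$S_i$,
\begin{equation}\label{Small-Cut}
\sum_{e\text{ \rm joins $Y$ to }W_i-Y}(1-R_e)\le4a.
\end{equation}
\end{prop}
\begin{proof}
Suppose that $S_1,\dots,S_{i-1}$ have been found and that $W=W_i$ has
more than $n/2$ vertices. Put $\theta=(b-a)/|W|$, so that $\theta s\le
a$. Apply Lemma~\ref{Rounding} to $y=K/2-\theta1_W$, which has sum
$g-1+a-b$. Since $K(X)/2=e(X)+|\partial X|/2-|X|$, the resulting divisor
satisfies
\[
D(X)-e(X)+|X|\ge\frac12\sum_{e\in\partial X}(1-R_e)-\theta|X\cap W|.
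\]
Order $V$ by Lemma~\ref{Borrow}, and let $S_i$ consist of the first $s$
vertices of $W$. An initial segment $Y$ of $S_i$ is $X\cap W$ for an
initial segment $X$ of $V$. Hence
$\sum_{e\in\partial X}(1-R_e)\le2(a+\theta s)\le4a$, which implies
\eqref{Small-Cut}. Repeat until at most $n/2$ vertices remain.
\end{proof}

\section{Counting classes with the Tutte polynomial}

For a cycle $C$ and an edge $e\in C$, put
\[
p(C)=\Prob(C-e\subseteq T).
\]
This is the number of spanning trees of $G/C$ divided by that of $G$, so
it does not depend on $e$. The link between $\sum_Cp(C)$ and the mean
size of a sandpile is known; see for instance \cite{LevinePeres}. We
need a bound on the lower tail.

\begin{prop}\label{Counting}
Let $G$ have maximum degree at most $\Delta$. Let $S_1,\dots,S_k$ be
disjoint sets of at most $s$ vertices, and let $\mathcal C$ be a set of
cycles, each lying inside some $S_i$. Put $m=\sum_{C\in\mathcal C}p(C)$.
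If $a,b$ are positive integers with
\[
m\ge2b\quad\mbox{and}\quad m>4\Delta s\,a\log n,
\]
then some divisor of degree $g-1+a-b$ has $h\ge a$.
\end{prop}
\begin{proof}
Let $e_C$ be the least edge of $C$. Let $Y_i$ count the cycles
$C\in\mathcal C$ inside $S_i$ with $C-e_C\subseteq T$. Such a cycle is
the fundamental cycle of $e_C$. Hence $\sum_iY_i\le\ext(T)$ and
$Y_i\le\Delta s/2$. Moreover $\Exp\sum_iY_i=m$, and the $Y_i$ are
increasing functions of disjoint sets of edges. Negative association
gives $\Exp\prod e^{-tY_i}\le\prod\Exp e^{-tY_i}$ for $t>0$. So
Chernoff's bound applies as for independent variables, and
\[
\Prob(\ext(T)<b)\le\Prob\Big(\sum_iY_i\le m/2\Big)
\le\exp\Big(-\frac m{4\Delta s}\Big)<n^{-a}.
\]
Choose a class $[D]$ of degree $g-1+a-b$ uniformly at random. For each
of the at most $n^{a-1}$ effective divisors $F$ of degree $a-1$, the
class $[D-F]$ is uniform in degree $g-b$. By Lemma~\ref{Merino}, all
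these classes are effective with positive probability.
\end{proof}

\section{From small cuts to fundamental cycles}

This section proves the following form of Theorem~\ref{Main}.

\begin{theorem}\label{Loopless}
For each $\Delta\ge3$ there are $c_0>0$ and $a_0$ with the following
property. Let $G$ be loopless with maximum degree at most $\Delta$, and
let $a$ be an integer with $a_0\le a\le n^{4/15}$. Suppose that at most
$n/\sqrt a$ vertices have degree less than $3$. Then, for every integer
$b\le c_0\,n(\log a)/a$, some divisor of degree $g-1+a-b$ has $h\ge a$.
\end{theorem}

Throughout the section, implied constants depend only on $\Delta$, and
$a$ is as large as needed. Put
\[
L=\Big\lfloor\frac{\log a}{20\log\Delta}\Big\rfloor,\qquad
s=\lfloor a^{3/2}\rfloor,
\]
so that $2^L\le\Delta^L\le a^{1/20}$. We shall fix $c_0\le1$ at the end.
Since chips may be added, it is enough to treat
$b=\lfloor c_0n(\log a)/a\rfloor$. Then $a\le b$, $s\le n/2$, and
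$2bs\le an$.

{\em We assume that the conclusion fails.} Our aim is to find a family
of cycles as in Proposition~\ref{Counting} with
\begin{equation}\label{Aim}
m\ge c_1\,nL/a,
\end{equation}
where $c_1>0$ depends only on $\Delta$ and not on $c_0$.

First suppose that $G$ has at least $n/\sqrt a$ vertex-disjoint cycles
of length at most $2L+1$. Contract the edges of a path $C-e$ one at a
time, in order. Each has effective resistance at least $1/\Delta$ at its
turn, because its far end has degree at most $\Delta$. Hence
$p(C)\ge\Delta^{-2L}\ge a^{-1/10}$. These cycles, with their vertex sets
as the $S_i$, have $m\ge na^{-3/5}$, which gives \eqref{Aim}.

So suppose that there are fewer than $n/\sqrt a$ such disjoint cycles.
Call a vertex {\em tree-like} if the ball of radius $L$ around it
induces a tree and contains only vertices of degree at least $3$ in $G$.
A ball that does not induce a tree contains a cycle of length at most
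$2L+1$, and this cycle meets any maximal disjoint family of such cycles.
So the number of vertices that are not tree-like is at most
\begin{equation}\label{Not-Tree}
(2L+2)\,\Delta^{L+1}\,n/\sqrt a\le2^{-L}n.
\end{equation}
Call an edge {\em weak} if $R_e>13/14$.

\begin{lemma}\label{Weak}
There are $O(2^{-L}n)$ weak edges.
\end{lemma}
\begin{proof}
Join a new vertex $o$ to each vertex of $G$ by an edge of conductance
$2^{-L}$. Let $R'$ denote effective resistance in the new network. Then
$R'_e\le R_e$, and Foster's identity for the two networks gives
\[
\sum_{e\in E}(R_e-R'_e)\le2^{-L}\sum_{v\in V}R'(v,o).
\]
Let $e=uv$ with $v$ tree-like. The ball around $v$ contains disjoint
binary trees of depth $L-1$ rooted at $u$ and at $v$. In either tree,
split a unit current evenly down to the leaves and send it from there to
$o$. Its energy is at most
$\sum_{j\ge1}2^{-j}+2^L\cdot2^{-(L-1)}=3$. Thus $R'(v,o)\le3$. Also $e$
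is in parallel with a resistance of at most $6$, so $R'_e\le6/7$.

For the other vertices, $2^{-L}R'(v,o)\le1$. By \eqref{Not-Tree}, we get
$\sum_e(R_e-R'_e)\le4\cdot2^{-L}n$. A weak edge with a tree-like end
contributes more than $1/14$ to this sum, and at most $\Delta2^{-L}n$
edges have no tree-like end.
\end{proof}

Take the ordered sets $S_1,\dots,S_k$ from Proposition~\ref{Pieces}, and
let $\pos(v)\in\{1,\dots,s\}$ be the position of $v$ in its set. A
vertex of $\bigcup S_i$ is {\em good} if it is tree-like and lies on no
weak edge. All but $O(2^{-L}n)$ vertices of $\bigcup S_i$ are good. An
edge $e=uv$ is {\em inner} if $u,v$ are good and lie in the same $S_i$;
then put $\sigma(e)=|\pos(u)-\pos(v)|$.

Each cut in \eqref{Small-Cut} has at most $56a$ edges that are not weak.
Summing over all $i$ and all initial segments gives
\begin{equation}\label{Span}
\sum_{e\text{ inner}}\sigma(e)\le56\,an.
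\end{equation}
Taking $Y=S_i$ shows that at most $56ak=O(n/\sqrt a)$ edges that are not
weak leave the sets $S_i$. Consequently,
\begin{equation}\label{Outer}
\mbox{only $O(2^{-L}n)$ edges at good vertices fail to be inner.}
\end{equation}

Let $U$ be the set of good vertices. Let $A$ be the $U\times U$
adjacency matrix of the inner edges, and $B$ the diagonal matrix of the
degrees in $G$. Then $P=B^{-1}A$ describes simple random walk on $G$,
killed when it uses an edge that is not inner. It is self-adjoint for
the inner product $\langle Bf,f'\rangle$, and its spectrum lies in
$[-1,1]$. Also
\begin{equation}\label{Energy}
\langle(B-A)f,f\rangle=\sum_{uv\text{ inner}}(f(u)-f(v))^2
+\sum_{uv\text{ not inner}}\big(f(u)^2+f(v)^2\big),
\end{equation}
where $f$ is extended by zero outside $U$.

The factor $L$ in the next lemma is the source of the factor $\log r$ in
Theorem~\ref{Main}. It comes from choosing the best of many scales.

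\begin{lemma}\label{Trace}
There is an even integer $\ell$ with $2^{L/4000}\le\ell\le2^{L/1000}$
such that
\[
\Tr P^\ell\ge n/a^2\quad\mbox{and}\quad\ell\Tr P^\ell\ge c_2\,nL/a,
\]
where $c_2>0$ depends only on $\Delta$.
\end{lemma}
\begin{proof}
Consider the scales $M=2^ja$, where $j$ is an integer with
$L/4000\le j\le L/2000$. There are at least $L/5000$ of them. For each
$\sigma>0$, summing two geometric series gives
$\sum_M\min(M,\sigma^2/M)\le4\sigma$. By \eqref{Span}, one of the scales
satisfies
\begin{equation}\label{Scale}
\sum_{e\text{ inner}}\min\big(1,\sigma(e)^2/M^2\big)
=O\Big(\frac{an}{LM}\Big)=O\Big(\frac n{L2^j}\Big).
\end{equation}
Fix this $M$, and note that $M\le s/2$.

In each $S_i$ take the intervals of positions $\{tM+1,\dots,(t+1)M\}$
for $0\le t<\lfloor s/M\rfloor$. There are at least $n/(4M)$ intervals
in all. For an interval $I$, define
\[
f_I(v)=\operatorname{dist}(\pos(v),M\mathbb Z)/M
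\]
on the good vertices of $I$, and $f_I=0$ elsewhere.

Sum \eqref{Energy} over all the $f_I$. An inner edge $e$ contributes at
most $\min(1,\sigma(e)^2/M^2)$. This is clear if its ends lie in one
interval. Otherwise a multiple of $M$ lies between their positions, or
both ends lie in no interval, and the same bound holds. Any other edge
at a good vertex contributes at most $1$. By \eqref{Outer} and
\eqref{Scale},
\[
\sum_I\langle(B-A)f_I,f_I\rangle=O\big(n/(L2^j)\big).
\]

At least $n/(5M)$ intervals contain at most $M/4$ vertices that are not
good. In such an interval $f_I\ge1/4$ on at least $M/5$ vertices, so
$\langle Bf_I,f_I\rangle\ge M/30$. By Markov's inequality, at least
$n/(10M)$ intervals therefore satisfy
\[
\langle(B-A)f_I,f_I\rangle\le\lambda\langle Bf_I,f_I\rangle,
\qquad\lambda=\frac{c_3}{L2^j},
\]
where $c_3\ge1$ depends only on $\Delta$.

Let $\ell$ be the largest even integer not exceeding $1/(2\lambda)$. It
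lies in the required range, and $(1-\lambda)^\ell\ge1/2$. The $f_I$ are
orthogonal, $P^\ell$ is positive semidefinite, and $x^\ell$ is convex.
Jensen's inequality gives
\[
\Tr P^\ell\ge\frac n{10M}(1-\lambda)^\ell\ge\frac n{20M}.
\]
Both assertions follow, since $M=2^ja$ and $\ell\ge L2^j/(4c_3)$.
\end{proof}

Fix this $\ell$. We next show that almost none of the trace comes from
walks that retrace most of their edges.

\begin{lemma}\label{Single}
Let $\ell/2\le t\le\ell$, and run simple random walk on $G$ for $t$
steps from a good vertex. The probability that it stays in $U$ and
traverses fewer than $t/20$ edges exactly once is at most $1/(2a^2)$.
\end{lemma}
\begin{proof}
Divide the walk into $q=\lfloor t/L\rfloor$ blocks of $L$ steps and a
remainder. Let $s_i$ be the number of edges traversed exactly once
during block $i$. Let $r_i$ be the number of steps of block $i$ that end
at a vertex already visited when the block starts. Condition on the
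past, and suppose that block $i$ starts at a tree-like vertex $x$. The
block then takes place in a tree.

We claim that $\Exp s_i\ge L/6$. Each step increases the distance from
$x$ with probability at least $2/3$. So the increments of this distance
can be coupled to dominate independent variables
$\xi_1,\dots,\xi_L\in\{\pm1\}$ with $\Prob(\xi_u=1)=2/3$. Suppose that
$\xi_u=1$, and that all the sums $\xi_{u+1}+\dots+\xi_{u'}$ and
$\xi_{u''}+\dots+\xi_{u-1}$ are nonnegative. Then the edge used at step
$u$ is used at no other step of the block. This event has probability at
least $\frac23\cdot\frac12\cdot\frac12$, which proves the claim.

We also claim that $\Exp r_i\le L/50$. Root the ball at $x$. For a
vertex $v$ with parent $w$, we have
$2|f(v)f(w)|\le\sqrt2f(v)^2+f(w)^2/\sqrt2$. As all degrees are at least
$3$, summing over the edges shows that the transition matrix restricted
to the ball has norm at most $\gamma=2\sqrt2/3<e^{-1/17}$. So the walk
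is at a given vertex after $u\le L$ steps with probability at most
$\sqrt\Delta\,\gamma^u$. Therefore
\[
\Exp r_i\le\sum_{u\ge1}\min\big(1,(\ell+1)\sqrt\Delta\,\gamma^u\big)
\le17\log\ell+O(1)\le L/50.
\]

Put $Z_i=s_i-2r_i$ if block $i$ starts at a tree-like vertex, and
$Z_i=L$ otherwise. Then $-2L\le Z_i\le L$, and the conditional mean of
$Z_i$ is at least $L/8$. By the Azuma--Hoeffding inequality,
\[
\Prob\Big(\sum_iZ_i<qL/16\Big)\le e^{-q/1152}\le\frac1{2a^2}.
\]
The last step holds because $q$ grows exponentially in $L$, whereas
$\log a=O(L)$.

Now suppose that the walk stays in $U$. If an edge counted by $s_i$ is
also used in another block, charge it to its own step when an earlier
block uses it, and to its next use otherwise. The charged step is
counted by some $r_j$, and no step is charged more than twice. The
remainder spoils fewer than $L$ further edges. Hence at least
$\sum_iZ_i-L$ edges are traversed exactly once. Finally,
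$qL/16-L\ge t/20$.
\end{proof}

Let $\mathcal C$ be the set of cycles of length at most $\ell$ that
consist of inner edges. Each lies inside one $S_i$. Put
\[
\Lambda=(1+1/\ell)B-A,\qquad\Gamma=\Lambda^{-1},
\]
and let $\Gamma_C$ be the principal submatrix of $\Gamma$ on the
vertices of $C$.

\begin{lemma}\label{Capacity}
For every $C\in\mathcal C$, we have
$p(C)\ge\frac1{96}|C|\det\Gamma_C$.
\end{lemma}
\begin{proof}
Let $C$ lie in $S_i$. Form a network $H$ from $G$ by identifying all
vertices outside $U\cap S_i$ to a vertex $o$, and then joining each
$v\in U\cap S_i$ to $o$ by a further edge of conductance $(\deg v)/\ell$.
The matrix $\Lambda$ is block diagonal, and its block on $U\cap S_i$ is
the Laplacian of $H$ with $o$ deleted.

The probability that a random spanning tree contains the path $C-e$ is a
product of effective resistances in successive contractions. So
Rayleigh's principle gives $p(C)\ge\tau(H/C)/\tau(H)$, where $\tau$
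counts weighted spanning trees. Let $H'$ be obtained from $H/C$ by
identifying $C$ with $o$. The matrix-tree theorem and Jacobi's formula
for complementary minors give $\tau(H')/\tau(H)=\det\Gamma_C$. The ratio
$\tau(H/C)/\tau(H')$ is the effective conductance between $C$ and $o$,
namely
\[
\Cp(C)=\min\{\langle\Lambda f,f\rangle: f=1\mbox{ on }C\}.
\]
It remains to show that $\Cp(C)\ge|C|/96$.

Let $f$ attain the minimum, and put $Z=\{v:f(v)>1/2\}$. If
$|Z|\ge\ell^2$, then
$\langle\Lambda f,f\rangle\ge\langle Bf,f\rangle/\ell\ge3\ell/4$, which
suffices. So let $|Z|<\ell^2<(3/2)^L$. A subset $Z'$ of $Z$ induces a
graph of girth greater than $2L+1$, as its vertices are tree-like. By
the Moore bound of Alon, Hoory, and Linial \cite{AHL}, a graph of this
girth and of average degree $\bar d\ge2$ has at least $(\bar d-1)^L$
vertices. Hence $e(Z')\le\frac54|Z'|$, and so
\[
|\partial Z'|\ge\frac16\sum_{v\in Z'}\deg v.
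\]
Apply Cheeger's inequality for functions supported in $Z$ to
$\phi=\max(f-\frac12,0)$. Together with \eqref{Energy}, it yields
\[
\langle\Lambda f,f\rangle\ge\langle(B-A)\phi,\phi\rangle
\ge\tfrac1{72}\langle B\phi,\phi\rangle\ge|C|/96.\qedhere
\]
\end{proof}

\begin{lemma}\label{Erasure}
$\displaystyle\sum_{C\in\mathcal C}|C|\det\Gamma_C\ge
\frac{\ell\Tr P^\ell}{1000}$.
\end{lemma}
\begin{proof}
All walks in this proof use inner edges. Put $z=(1+1/\ell)^{-1}$, and
give a walk $(x_1,\dots,x_t)$ the weight $\prod_{i=1}^tz/\deg x_i$. Then
$\Gamma(u,v)$ is the total weight of the walks from $u$ to $v$. We use
the standard loop-erasure formula; see \cite[Chapter 9]{LL}. It says
that the walks whose chronological loop-erasure is a given path
$(y_1,\dots,y_j)$ have total weight
\[
\prod_{i=1}^j\Gamma^{U-\{y_1,\dots,y_{i-1}\}}(y_i,y_i)
=\det\Gamma_{\{y_1,\dots,y_j\}}.
\]
Here $\Gamma^{U'}$ is the inverse of the principal submatrix of
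$\Lambda$ on $U'$.

Let $\omega=(x_0,x_1,\dots,x_t=x_0)$ be a closed walk with $t\le\ell$,
and let $w(\omega)$ be the weight of $(x_1,\dots,x_t)$. Call $\omega$
{\em marked} if its first edge $e=x_0x_1$ is not used again. In that
case the loop-erasure of $(x_1,\dots,x_t)$ forms a cycle
$C\in\mathcal C$ together with $e$. For a given $C$ there are $2|C|$
choices of the directed edge $e$, and each determines the loop-erasure.
Hence
\begin{equation}\label{Marked}
\sum_{\omega\text{ marked}}w(\omega)\le
2\sum_{C\in\mathcal C}|C|\det\Gamma_C.
\end{equation}

The weight $w(\omega)$ is invariant under cyclic shifts, and the number
of marked shifts of $\omega$ is the number of edges it traverses exactly
once. Let $t$ be even with $\ell/2\le t\le\ell$. The closed walks of
length $t$ have total weight $z^t\Tr P^t$, and $\Tr P^t\ge\Tr P^\ell$.
By Lemmas~\ref{Single} and \ref{Trace}, the marked ones have total
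weight at least
\[
\frac{z^t}{20}\Big(\Tr P^t-\frac n{2a^2}\Big)\ge\frac{\Tr P^\ell}{120},
\]
where we used $z^t\ge1/3$. There are at least $\ell/4$ such values of
$t$. Now apply \eqref{Marked}.
\end{proof}

\textsc{Proof of Theorem~\ref{Loopless}}\vspace{1ex}

Lemmas~\ref{Capacity}, \ref{Erasure}, and \ref{Trace} give
\[
\sum_{C\in\mathcal C}p(C)\ge\frac{c_2}{96000}\cdot\frac{nL}a.
\]
So \eqref{Aim} holds in both cases, with $c_1$ depending only on
$\Delta$. Choose $c_0\le1$ so small that $2c_0\log a\le c_1L$ for all
large $a$. Then $m\ge2b$. Since $sa^2\le a^{7/2}\le n^{14/15}$, we also
have $m>4\Delta s\,a\log n$ when $a_0$ is large.
Proposition~\ref{Counting} now supplies a divisor of degree $g-1+a-b$
with $h\ge a$, contrary to our assumption. \hfill$\Box$

\section{Connection to the conjectures of Caporaso and Baker}
\label{Sec-Proofs}

We now allow loops, each counted twice in the degree. As in
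\cite{Caporaso}, the rank of a divisor on $V$ is computed after a new
vertex is inserted in every loop. Let $G_0$ be $G$ with its loops
deleted. Then
\begin{equation}\label{Loops}
r_{G_0}(D)\ge2r\quad\mbox{implies}\quad r_G(D)\ge r.
\end{equation}
Indeed, equivalent divisors on $G_0$ remain equivalent on $G$. Also, two
chips at the base of a loop are equivalent to two chips at its new
vertex. So two chips on $G_0$ can meet a demand for one chip anywhere on
$G$.\vspace{2ex}

\textsc{Proof of Theorem~\ref{Main}}\vspace{1ex}

Put $c=c_0/(2\Delta)$, $a=2r+1$, and $b=g-d+r$. Let $G$ have $\nu$
loops, so that $G_0$ has genus $g_0=g-\nu$. By \eqref{Loops}, it is
enough to find a divisor of degree $d$ on $G_0$ with $h\ge a$. If
$\nu\ge b+r$, then $d\ge g_0+2r$, and every divisor of degree $d$ will
do by \eqref{RR}.

Let $\nu<b+r$. Since $g\le\Delta n/2$ and $r_0$ is large, we have
$a_0\le a\le n^{4/15}$. By \eqref{Main-Ineq},
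$b\le c_0n(\log a)/(2a)$. The same upper bound holds for $r$, because
$a^2\le n^{8/15}$. Hence
\[
b+r\le c_0\,n(\log a)/a\le n/\sqrt a.
\]
At most $\nu$ vertices have degree less than $3$ in $G_0$, and
$d=g_0-1+a-(b+r-\nu)$. So Theorem~\ref{Loopless} applies to $G_0$, with
$b+r-\nu$ in place of $b$. \hfill$\Box$\vspace{2ex}

\textsc{Proof of Theorem~\ref{Disproof} and
Corollary~\ref{Existence}}\vspace{1ex}

Choose an integer $r_1\ge r_0$ with $c\log r_1\ge2$. Let $r=r_1$ and
$g\ge r^4$, and take $d$ as in Theorem~\ref{Disproof}(a). Then
$g-d+r=\lfloor g/(r+1)\rfloor+1$, so
\[
g<(r+1)(g-d+r)\le2g\le c\,g\log r.
\]
The first inequality says that $\beta<0$. By Theorem~\ref{Main},
$W^r_d(G)\neq\emptyset$ for every $G$ of genus $g$ with degrees between
$3$ and $\Delta$. For $\Delta=3$ this is part (a). Part (b) follows,
since there are only finitely many graphs of minimum degree at least $3$
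in each genus.

If $\beta\ge0$ and $r_1\le r\le g^{1/4}$, then \eqref{Main-Ineq} holds,
and Theorem~\ref{Main} applies. The map $D\mapsto K-D$ replaces $(r,d)$
by $(g-d+r-1,\,2g-2-d)$ and preserves $\beta$. This proves the
corollary. \hfill$\Box$

\section{Example}

Let $G_k$ consist of $k$ digons in a row, with consecutive digons joined
by a bridge. It has genus $k$ and $2k$ vertices, all but two of degree
$3$. Up to cut-Eulerian equivalence, each digon is either a directed
cycle or a directed cut. So there are $2^k$ classes, exactly one of
which is acyclic, and $T_{G_k}(1,y)=(1+y)^k$. In the left-to-right order
every initial segment has at most two boundary edges, so
Proposition~\ref{Pieces} gives no information. Counting succeeds
instead. We have $\Prob(\ext(T)<k/4)\le e^{-k/8}$, and the last step in
the proof of Proposition~\ref{Counting} gives a divisor of degree
$k-1+a-b$ with $h\ge a$ whenever
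\[
a\le\frac k{8\log(2k)}\quad\mbox{and}\quad b\le\frac k4.
\]

At the other extreme, suppose that $R_e\le1-\eta$ for all edges, and
that $|\partial X|\ge\eta|X|$ whenever $|X|\le n/2$. Then
\eqref{Small-Cut} fails for $Y=S_1$ as soon as $s>4a/\eta^2$. So
Proposition~\ref{Pieces} alone yields divisors with $a$ and $b$ both
proportional to $n$.

Finally, replace one edge in each digon of $G_k$ by a path of length
$2k-2$, and contract the bridges. The result is one of the
Brill--Noether general graphs of \cite{CDPR}. Thus the lower bound on
the degrees in Theorem~\ref{Main} cannot be reduced from $3$ to $2$.

\end{document}
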